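\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Pa}{\mathbb P}
\newcommand{\Ea}{\mathbb E}
\newcommand{\LL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\tO}{\mathsf O}
\newcommand{\tA}{\mathsf A}
\newcommand{\tB}{\mathsf B}
\newcommand{\eps}{\varepsilon}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{quest}{Question}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\theoremstyle{definition}
\newtheorem{claim}{Claim}[section]
\newtheorem*{property}{Property}
\numberwithin{equation}{section}

\begin{document}
\title{Finite Traps and Ballisticity for Random Walks in Elliptic Random Environments on $\Z^d$}
\author{Claude}
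\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A directionally transient walk in an i.i.d.\ environment on $\Z$ with bounded jumps has nonzero speed exactly when its Green function $G$ at the origin is integrable. We show that this criterion fails in every dimension $d\ge2$, and that under standard hypotheses it fails only by an iterated logarithm. We construct an elliptic environment with a negative moment that satisfies condition (T), has $E[G]<\infty$, and gives zero speed. Every finite set then has an integrable exit time, which disproves a criterion proposed by Fribergh and Kious. In the other direction, under condition (T$'$) and a negative moment, the walk is ballistic if $E[G(\log\log G)^p]<\infty$ for some $p>d$, and only if $E[G(\log\log G)^{-p}]<\infty$ for all $p>d+1$. Without a negative moment, the speed can vanish even when exit times from finite sets have all moments. We also answer a question of Slonim in dimension one.

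\medskip\noindent{\it MSC 2020:} 60K37, 60G50, 60J10\\
{\it Keywords:} random walk, random environment, ellipticity, traps, ballisticity
\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the ways in which a directionally transient random walk in a random environment (RWRE) on $\Z^d$ can have zero speed. The environment is i.i.d., the jumps are bounded, and the transition probabilities may be arbitrarily small.

Solomon \cite{Solomon} discovered that a nearest-neighbor RWRE on $\Z$ can tend to infinity at zero speed. For bounded jumps, Slonim \cite[Lemma 1.3]{Slonim} proved that a directionally transient walk on $\Z$ is ballistic if and only if the quenched expected number $G$ of visits to the origin is integrable. For Dirichlet environments he traced non-integrability to two causes, finite traps and backtracking over long distances. He asked whether these two causes, each too weak by itself, can combine to stop the walk in a general environment.

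In dimension $d\ge2$, backtracking is not expected to slow the walk. For uniformly elliptic nearest-neighbor environments, Sznitman \cite{SznitmanT,SznitmanEff} proved ballisticity under his transience conditions (T) and (T$'$). The recent preprint \cite{OpenAI} proves it under directional transience alone. Without uniform ellipticity, a few sites can hold the walk for a time with infinite mean. In Dirichlet environments with $d\ge3$, this is the only obstruction \cite{Sabot}.

Several authors have sought the exact obstruction for general elliptic environments. They assume (T$'$), or a polynomial condition which implies it when the transition probabilities have some negative moment \cite{CR}. Sufficient conditions for ballisticity were found by Campos and Ram\'irez \cite{CR}, by Bouchet, Ram\'irez and Sabot \cite{BRS}, and by Fribergh and Kious \cite{FK}. Fribergh and Kious also proved that the speed is zero if the annealed exit time from a unit cube has infinite mean, and they proposed that this criterion is sharp. The closest result to ours is that of Ram\'irez and Ribeiro \cite{RR}. Given a negative moment, they show that a moment of order $1+c$ for the exit time from a sufficiently large box implies ballisticity. This leaves open whether integrability of exit times is the right criterion, and whether the negative moment is needed.

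We show that integrability is not the right criterion, neither for the unit cube, nor for all finite sets, nor for $G$ itself. The reason is that the traps which hold the walk for time $t$ need not have bounded size. They can have length of order $\log\log t$, and in dimension $d\ge2$ a longer trap is hit more often. We then prove that, given a negative moment, nothing worse happens: integrability of $G$ characterizes ballisticity up to powers of $\log\log G$. Finally, we show that without a negative moment finite sets give no useful information at all.

Our positive result assumes (T$'$), as the earlier ones do. We have not been able to replace this by directional transience, and we do not determine the best powers of $\log\log G$.

\subsection{Model}

We write $|\cdot|$ for the supremum norm, $e_1,\dots,e_d$ for the coordinate vectors, and $\Lambda_n=[-n,n]^d\cap\Z^d$. The constants $c,C>0$ may change from line to line. Appendix \ref{app:notation} lists the notation.

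\medskip
{\bf Random Walks in Random Environments}

An environment $\omega$ assigns a probability vector $\omega(x,\cdot)$ on $\Z^d$ to each site $x$. The quenched law $P_\omega^x$ is the law of the Markov chain $(X_n)$ with these transition probabilities, started at $x$. If $\omega$ has law $P$, the annealed law is $\Pa^x=E[P_\omega^x]$. The corresponding expectations are $E_\omega^x$, $E$ and $\Ea^x$.

For $S\subseteq\Z^d$, let $H_S$ be the hitting time of $S$ and $T_S$ the exit time from $S$. Let $N_x$ be the total number of visits to $x$, and put
\[
G(x)=E_\omega^x[N_x],\qquad G_S(x)=E^x_\omega\big[\#\{n<T_S:X_n=x\}\big],\qquad G=G(0).
\]
Both $G(x)$ and $G_S(x)$ are reciprocals of escape probabilities. We write $\LL(t)=\log\log(t+16)$.

\medskip
{\bf Regeneration Times}

Fix a Euclidean unit vector $\ell$, and call $\ell\cdot x$ the {\em level} of $x$. A time $t\ge1$ is a {\em regeneration time} if $\ell\cdot X_s<\ell\cdot X_t\le\ell\cdot X_{s'}$ whenever $s<t\le s'$. Let $\tau_1<\tau_2<\cdots$ be these times, let $\tau_0=0$, and put
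\[
R_k=\max_{\tau_{k-1}\le n\le\tau_k}|X_n-X_{\tau_{k-1}}|.
\]
Suppose that $\ell\cdot X_n\to\infty$ almost surely. Condition (T) holds if $\Ea^0[e^{cR_1}]<\infty$ for some $c>0$. The weaker condition (T$'$) holds if $\Ea^0[\exp(R_1^\gamma)]<\infty$ for all $\gamma<1$.

\subsection{Results}

We consider the following conditions on $P$.
\begin{enumerate}[(C1)]
\item The vectors $\omega(x,x+\cdot)$ are i.i.d., and there is an integer $r$ such that $\omega(0,y)=0$ for $|y|>r$.
\item Almost surely $\omega(0,\pm e_i)>0$ for all $i$.
\item There is an $\eps>0$ such that $E[\omega(0,\pm e_i)^{-\eps}]<\infty$ for all $i$.
\item Condition (T$'$) holds in some direction $\ell$.
\end{enumerate}
Under (C1), (C2) and (C4), $X_n/n$ converges almost surely to a deterministic $v$. The walk is {\em ballistic} if $v\ne0$.

\begin{thm}\label{thm:counter}
For every $d\ge2$ there is a nearest-neighbor environment satisfying (C1)--(C3) and (T) such that
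\[
E[G\,\LL(G)^p]<\infty\quad\text{for all }p<1,\qquad\text{and}\qquad v=0.
\]
In particular, $\Ea^x[T_S]<\infty$ for every finite set $S$ and every $x$.
\end{thm}

The last assertion follows from $E_\omega^x[T_S]\le\sum_{y\in S}G(y)$. Thus the criterion proposed in \cite{FK} is false, and the criterion of \cite{Slonim} is special to dimension one. Our second theorem shows that the correction in Theorem \ref{thm:counter} is of the right order.

\begin{thm}\label{thm:criterion}
Let $d\ge2$ and assume (C1)--(C4).
\begin{enumerate}[(a)]
\item If $E[G\,\LL(G)^p]<\infty$ for some $p>d$, then the walk is ballistic.
\item If the walk is ballistic, then $E[G\,\LL(G)^{-p}]<\infty$ for every $p>d+1$.
\end{enumerate}
\end{thm}

Part (a) also gives a ballisticity criterion of the form found in \cite{RR}; see Remark \ref{rem:RR}. That criterion breaks down completely without (C3).

\begin{thm}\label{thm:allmoments}
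For every $d\ge2$ there is a nearest-neighbor environment satisfying (C1), (C2) and (T) such that $v=0$, although $\Ea^x[T_S^s]<\infty$ for every finite set $S$, every $x$ and every $s>0$.
\end{thm}

This remains true if (C3) is relaxed to any bound that is weaker than polynomial; see Remark \ref{rem:tails}. Finally, \cite[Question 1.1]{Slonim} has a negative answer, as we check in Appendix \ref{app:one}.

\begin{prop}\label{prop:one}
There is a right-transient, irreducible i.i.d.\ environment on $\Z$ with jumps in $\{-1,0,1\}$ that has the following properties. For every $M$, the annealed expected number of visits to $0$ before leaving $[-M,M]$ is finite, and so is the annealed expected number of times the walk leaves $[-M,M]$ and then returns to $0$. However, $E[G]=\infty$ and the speed is zero.
\end{prop}

\begin{quest}
Does Theorem \ref{thm:criterion} hold with directional transience in place of (C4)? What is the smallest power that suffices in part (a)? By our results it lies between $1$ and $d$.
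\end{quest}

\section{Background on Regeneration Times}

Throughout this section we assume (C1), (C2) and (C4). We use the renewal structure of Sznitman and Zerner \cite{SZ}, whose proof applies under these conditions.

\begin{property}[Renewal]
All the $\tau_k$ are finite, and the pieces $(X_n-X_{\tau_{k-1}})_{\tau_{k-1}\le n\le\tau_k}$, $k\ge1$, are independent under $\Pa^0$. For $k\ge2$, each has the law of the first piece conditioned on $\{\ell\cdot X_n\ge0\text{ for all }n\}$, an event of positive probability.
\end{property}

Hence $\sup_k\Ea^0[\exp(R_k^\gamma)]<\infty$ for all $\gamma<1$. By the law of large numbers,
\[
v=\frac{\Ea^0[X_{\tau_2}-X_{\tau_1}]}{\Ea^0[\tau_2-\tau_1]}=(v\cdot\ell)\,\hat v,\qquad\text{where}\qquad\hat v=\frac{\Ea^0[X_{\tau_2}-X_{\tau_1}]}{\Ea^0[\ell\cdot(X_{\tau_2}-X_{\tau_1})]}.
\]
In particular the walk is ballistic if $\Ea^0[\tau_1]<\infty$.

Each piece after the first raises the level by at least $b_0=\min\{\ell\cdot y:|y|\le r,\ \ell\cdot y>0\}$. So if $\ell\cdot X_k\le h$ with $h\ge0$, at most $h/b_0+1$ regenerations have occurred by time $k$.

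\begin{lem}\label{lem:geometry}
\begin{enumerate}[(a)]
\item For each $\gamma<1$ there is a $c_0>0$ such that, for all $n$,
\[
\Pa^0\Big(\text{for some }k,\ \max_{i\le k}|X_i|\ge n\text{ and }\ell\cdot X_k\le c_0n\Big)\le Ce^{-n^\gamma}.
\]
In particular $\Pa^0(\inf_k\ell\cdot X_k\le-n)\le Ce^{-cn^\gamma}$.
\item There is a $C_1$ such that, with $\Pa^0$-probability at least $1-Cq^{-1/2}$, the walk comes within distance $C_1q^{3/4}$ of $q\hat v$ while staying within distance $C_1q^{3/4}$ of the segment $[0,q\hat v]$.
\end{enumerate}
\end{lem}

\begin{proof}
On the event in (a), $R_1+\dots+R_m\ge n$, where $m=\lfloor c_0n/b_0\rfloor+2$. Take $\gamma'\in(\gamma,1)$ and $\lambda=n^{\gamma'-1}/2$. Since $\lambda R_i\le R_i^{\gamma'}/2$ when $R_i\le n$, we have $\Ea^0[e^{\lambda R_i};R_i\le n]\le1+C\lambda$. The probability is therefore at most
$Cme^{-n^{\gamma'}}+\exp(C\lambda m-\lambda n)$. This proves (a) when $c_0$ is small.

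For (b), only the first $Cq$ pieces are used before the walk reaches level $q$. The increments of $X_n-(\ell\cdot X_n)\hat v$ over the pieces after the first are i.i.d.\ and centered. Kolmogorov's inequality and a union bound show that, outside an event of probability $Cq^{-1/2}$, their partial sums and all the $R_k$ involved are at most $q^{3/4}$. Stop the walk when it first reaches level at least $q$.
\end{proof}

\begin{lem}\label{lem:fresh}
Let $h\ge1$, and suppose $0\in S\subseteq\{x:0\le\ell\cdot x\le h-1\}$. Then
\[
v\cdot\ell\le\frac{h+r\sqrt d}{\Ea^0[T_S]}.
\]
Consequently, if the walk is ballistic, then $E[G_{\Lambda_n}(0)]\le Cn^{d+1}$ for all $n\ge1$.
\end{lem}

\begin{proof}
Let $\sigma_0=0$, and let $\sigma_{i+1}$ be the first time the level is at least $\ell\cdot X_{\sigma_i}+h$. No site of $X_{\sigma_i}+S$ is visited before $\sigma_i$, and the walk has left this set by time $\sigma_{i+1}$. The times it takes to leave these sets are therefore i.i.d.\ copies of $T_S$. So $\liminf\sigma_i/i\ge\Ea^0[T_S]$, while $\ell\cdot X_{\sigma_i}\le i(h+r\sqrt d)$. This gives the first claim.

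For $y\in\Lambda_n$ put $S_y=\{x\in\Lambda_n:\ell\cdot x\ge\ell\cdot y\}$. Splitting the path whenever its level reaches a new minimum gives
$G_{\Lambda_n}(0)\le E_\omega^0[T_{\Lambda_n}]\le\sum_{y\in\Lambda_n}E^y_\omega[T_{S_y}]$.
If $v\neq0$, each term has mean at most $Cn$ by the first claim.
\end{proof}

\section{Zero speed without finite traps}

Our traps are horizontal corridors in a walk that drifts vertically. Dead ends of this shape are familiar from biased walks on percolation clusters \cite{BGP}. Here every transition probability is positive, so the walls of the corridor leak.

\subsection{A class of environments}\label{sub:class}

Call the steps $\pm e_2$ {\em vertical}. Given $\lambda,\rho,\sigma\in(0,1]$, give weight $\lambda$ to the step $-e_1$, weight $\rho$ to $e_1$, weight $2\sigma$ to $e_2$, and weight $\sigma$ to every other nearest-neighbor step. Normalizing gives a transition vector. We use three types of parameters $(\lambda,\rho,\sigma)$:
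\[
\tO=(1,1,1),\qquad\tA(u)=(e^{-u},1,e^{-u}),\qquad\tB(g,w)=(1,e^{-g},e^{-w}).
\]
Sites of type $\tA$ push the walk to the right, and sites of type $\tB$ push it to the left. The total weight always lies between $1$ and $2d+1$. Let $T$ be the exit time from the hyperplane $\{x\cdot e_2=0\}$.

\begin{lem}\label{lem:class}
Suppose the types are i.i.d.\ and type $\tO$ has probability at least $1/2$.
\begin{enumerate}[(a)]
\item Condition (T) holds in the direction $e_2$.
\item $G\le3/P^0_\omega(\text{a vertical step occurs before the walk returns to }0)$.
\item If $\Ea^0[T]=\infty$, then $v=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Whenever the supremum norm of the non-vertical coordinates reaches a new maximum, the walk is at a new site. Its next step is then vertical with conditional annealed probability at least $1/(2d)$. The walk cannot stay in a finite set, so there are infinitely many vertical steps. At every site a vertical step goes up with probability $2/3$. Hence the vertical steps form a biased walk on $\Z$ with i.i.d.\ increments.

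The number of vertical steps up to time $\tau_1$ is the first regeneration time of this biased walk, and it has an exponential tail. The probability that the non-vertical coordinates reach norm $n$ before $n/(8d)$ vertical steps have been made is at most $Ce^{-cn}$. Together these facts prove (a).

With probability $\frac23\cdot\frac12$, the first vertical step goes up and the walk never returns to the hyperplane. This proves (b). Part (c) is Lemma \ref{lem:fresh} with $S$ the hyperplane.
\end{proof}

\begin{lem}\label{lem:corridor}
Suppose that $0$ has type $\tA(u)$ and that $ie_1$ has type $\tB(g_i,w_i)$ for $1\le i\le n$. Put $s_i=g_1+\dots+g_i$ and $s_0=0$. If
\[
s_n\ge u\qquad\text{and}\qquad\sum_{i=1}^ne^{-s_{i-1}-w_i}\le2e^{-u},
\]
then $E_\omega^0[T]\ge ce^u$, where $c$ depends only on $d$.
\end{lem}

\begin{proof}
We bound the probability of leaving $\{0,e_1,\dots,ne_1\}$ before returning to $0$. The first step leaves this set with probability at most $2de^{-u}$. Otherwise the walk moves as the reversible chain on $\{0,\dots,n+1\}$ with conductance $e^{-s_i}$ between $i$ and $i+1$, except that it is killed at $i$ with probability at most $2de^{-w_i}$.

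An excursion of that chain from $0$ makes on average $e^{-s_{i-1}}+e^{-s_i}$ visits to $i$ for $1\le i\le n$, and $e^{-s_n}$ visits to $n+1$. The probability of leaving is therefore at most
$2de^{-u}+4d\sum_ie^{-s_{i-1}-w_i}+e^{-s_n}\le Ce^{-u}$.
\end{proof}

\subsection{An integrable Green function}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
Fix $j_*\ge3$ with $2de^{-2^{j_*}}\le1$. For $j\ge j_*$, use the types
\[
\tA_j=\tA(2^j)\ \text{ with probability }j^{-3}e^{-2^{j-1}},\qquad
\tB_j=\tB(2^j,3\cdot2^j)\ \text{ with probability }e^{-2^{j-1}}.
\]
These probabilities add up to less than $1/4$. All remaining sites have type $\tO$. Condition (C3) holds for every $\eps<1/6$, and (T) holds by Lemma \ref{lem:class}. In this proof we identify $x\in\Z$ with the site $xe_1$.

\begin{claim}
$\Ea^0[T]=\infty$, and hence $v=0$.
\end{claim}

For $j>i\ge j_*$, consider consecutive sites with types
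\[
\tA_j,\ \tB_{j-1},\ \tB_{j-2},\ \dots,\ \tB_{i+1},\ \tB_i,\ \tB_i.
\]
The pattern has $j-i+1$ sites of type $\tB$, whose parameters $g$ add up to $u=2^j$. Its probability at a given location is therefore $j^{-3}e^{-u}$.

At a $\tB$-site with parameter $g$, the exponent $s_{k-1}+w_k$ in Lemma \ref{lem:corridor} equals $u+g$, except at the last site, where it equals $u+2g$. So the lemma applies. From any $\tB$-site of the pattern, the walk goes straight to the $\tA$-site with probability at least $\prod_{k\ge j_*}(1+2de^{-2^k})^{-2}>0$. Thus $E^0_\omega[T]\ge ce^u$ whenever the origin is one of the $\tB$-sites of such a pattern.

These events are disjoint for different $j$, $i$ and positions of the origin. Indeed, the nearest site to the left of $0$ that is not of type $\tB$ determines $j$ and the position, and the first repeated type determines $i$. Hence
\[
\Ea^0[T]\ge c\sum_{j>j_*}j^{-3}\sum_{i=j_*}^{j-1}(j-i+1)=\infty.
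\]

We turn to the upper bound on $G$. Let $Q_x$ be the supremum, over $y\ge x$, of the quenched probability that the walk goes straight from $x$ to $y$ and then takes a vertical step. Put $\Delta_x=-\log((2d+1)Q_x)$. This variable depends only on the sites $x,x+1,\dots$, and its law does not depend on $x$. We have
\begin{equation}\label{eq:rec}
\Delta_x\le
\begin{cases}
0&\text{at type }\tO,\\
2^i&\text{at type }\tA_i,\\
\min\big\{3\cdot2^i,\ 2^i+\log(1+2de^{-2^i})+\Delta_{x+1}\big\}&\text{at type }\tB_i.
\end{cases}
\end{equation}

\begin{claim}\label{claim:F}
$F_j:=E[\exp\min(\Delta_0,2^j)]\le Cje^{2^{j-1}}$ for all $j\ge j_*$.
\end{claim}

Put $f_j=e^{-2^{j-1}}F_j$. Let $j>j_*$ and $u=2^j$. We split $F_j$ according to the type of the origin, using \eqref{eq:rec} and the independence of that type from $\Delta_1$.
\begin{itemize}
\item The types $\tO$, all $\tA_i$, and $\tB_i$ with $i\ge j$ contribute at most
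$1+\sum_{i<j}e^{2^{i-1}}+2\sum_{i\ge j}e^{u-2^{i-1}}\le Ce^{u/2}$.
\item Type $\tB_{j-1}$ contributes at most
$e^{-u/4}e^{u/2}(1+2de^{-u/2})F_{j-1}=e^{u/2}(1+2de^{-u/2})f_{j-1}$.
\item At type $\tB_i$ with $i\le j-2$, we have $\Delta_0\le2^i+\log2+\min(\Delta_1,2^{i+1})$. This type contributes at most $2e^{2^{i-1}}F_{i+1}\le2e^{3u/8}f_{i+1}$.
\end{itemize}
Dividing by $e^{u/2}$ gives
\[
f_j\le C+\big(1+2de^{-2^{j-1}}+2je^{-2^{j-3}}\big)\max_{j_*\le i<j}f_i.
\]
The two small terms are summable in $j$, so $f_j\le Cj$. This proves the claim.

Let $m\ge0$ be the smallest integer such that $-m$ is not of type $\tB$. From a $\tB$-site the walk steps left with probability at least $1/2$. We apply Lemma \ref{lem:class}(b) to the path that goes straight to $-m$ and then steps vertically.

If $-m$ has type $\tO$, this gives $G\le C2^m$. This case has probability at most $4^{-m}$, so it makes a finite contribution to $E[G\LL(G)^p]$.

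If $-m$ has type $\tA_j$, it gives $G\le C2^me^{2^j}$, and hence $\LL(G)\le C(j+m)$. Paths to the right give $G\le Ce^{\Delta_0}$. When $m=0$ they also give $G\le Ce^{\Delta_1}$, because an $\tA$-site steps right with probability at least $1/2$. Therefore
\[
G\le C2^m\exp\min(\Delta,2^j),
\]
where $\Delta=\Delta_0$ if $m\ge1$ and $\Delta=\Delta_1$ if $m=0$. In both cases $\Delta$ is independent of the types of the sites $-m,\dots,-1$ and of the site $-m$. By Claim \ref{claim:F}, for $0\le p<1$ the total contribution is at most
\[
C\sum_{m\ge0}\sum_{j\ge j_*}2^m4^{-m}j^{-3}e^{-2^{j-1}}F_j\,(j+m)^p\le C\sum_{m\ge0}\sum_{j\ge j_*}2^{-m}j^{-2}(j+m)^p<\infty.\qedhere
\]
\end{proof}

\subsection{Exit times with all moments}

\begin{proof}[Proof of Theorem \ref{thm:allmoments}]
Take nondecreasing integers $n_k\ge2$ with $n_k\to\infty$, and define
\[
g_1=10,\qquad u_k=n_kg_k,\qquad g_{k+1}=n_{k+1}u_k.
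\]
Use type $\tA(u_k)$ with probability $e^{-u_k/4}$, type $\tB(g_k,u_k)$ with probability $e^{-g_k/4}$, and otherwise type $\tO$. Lemma \ref{lem:class} applies, so (T) holds.

With probability $e^{-u_k/2}$, the origin has type $\tA(u_k)$ and the next $n_k$ sites to its right have type $\tB(g_k,u_k)$. Lemma \ref{lem:corridor} then gives $\Ea^0[T]\ge ce^{u_k/2}$ for every $k$. Hence $v=0$.

Now fix $m$. On the segment $\{ie_1:|i|\le m\}$, let $u^*$ be the largest parameter $u$ of an $\tA$-site and $g^*$ the largest parameter $g$ of a $\tB$-site, each being $0$ if there is no such site. The walk can leave $\Lambda_m$ by going straight left or straight right, so
\[
G_{\Lambda_m}(0)\le(2d+1)^{m+1}\exp\big((m+1)\min(u^*,g^*)\big).
\]
We have $P(u^*=u_k,\ g^*=g_l)\le(2m+1)^2e^{-(u_k+g_l)/4}$. By the choice of scales,
\[
\min(u_k,g_l)\le(u_k+g_l)/n_{\max(k,l)}.
\]
So, for any $s$, we have $s(m+1)\min(u_k,g_l)\le(u_k+g_l)/8$ for all but finitely many pairs $(k,l)$. It follows that $G_{\Lambda_m}(0)$ has all moments.

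For a finite set $S$, the quantity $\max_xE^x_\omega[T_S]\le\sum_{y\in S}G_S(y)$ therefore has all moments. By the Markov property, $E^x_\omega[T_S^s]$ is bounded by a constant times its $s$th power.
\end{proof}

\begin{rem}\label{rem:tails}
Let $\eta(t)$ be any positive function decreasing to $0$. Choose $n_{k+1}=\max\{2,\lfloor1/(4\eta(e^{u_k}))\rfloor\}$ and $n_1=2$. If $k$ is the first index with $e^{u_k}>t$, then for large $t$,
\[
P\Big(\min_{i,\pm}\omega(0,\pm e_i)<\frac1{(2d+1)t}\Big)\le Ce^{-u_k/(4n_k)}\le Ct^{-\eta(t)}.
\]
So no tail bound weaker than a power can replace (C3) in the criterion of \cite{RR}.
\end{rem}

\section{The Green function and ballisticity}

In this section $d\ge2$ and (C1)--(C4) hold. We show that a value $G\le t$ is produced inside a box of radius $O(\log\log t)$, up to a factor that is independent of the environment in that box and has several finite moments.

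Put $\zeta_x=\max_{i,\pm}\log(1/\omega(x,x\pm e_i))$ and $A=E[e^{\eps\zeta_0}]<\infty$. For a self-avoiding nearest-neighbor path $\pi$ with $|\pi|$ sites, let $\zeta(\pi)=\sum_{x\in\pi}\zeta_x$. The walk follows $\pi$ with quenched probability at least $e^{-\zeta(\pi)}$, and
\begin{equation}\label{eq:path}
E[e^{\eps\zeta(\pi)}]=A^{|\pi|}.
\end{equation}
Let $D_j=\Lambda_{rj-1}$ and $\Sigma_j=D_{j+1}\setminus D_j$. A walk leaving $D_j$ lands in the shell $\Sigma_j$. Define
\[
Y_j=\frac1{\min_{z\in\Sigma_j}P^z_\omega(H_{D_j}=\infty)},\qquad Z_j=\frac1{\max_{z\in\Sigma_j}P^z_\omega(H_{D_j}=\infty)}.
\]
Both depend only on the environment outside $D_j$. From any starting point, the quenched expected number of exits from $D_j$ is at most $Y_j$. Consequently
\begin{equation}\label{eq:factor}
G\le G_{D_j}(0)\,Y_j.
\end{equation}

\subsection{Escaping from the best point of a shell}

\begin{prop}\label{prop:escape}
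For every $K\ge1$ there are $j_0$ and $C$ such that $E[Z_j^K]\le e^{Cj}$ for all $j\ge j_0$.
\end{prop}

\begin{proof}\hspace{0pt}
\begin{center}{\bf Outline}\end{center}
We offer the walk many disjoint routes away from $D_j$. Each route follows a straight line and then a long column in the direction $\hat v$. The use of parallel columns comes from Sznitman's atypical quenched exit estimates \cite{SznitmanT,SznitmanEff}; see also \cite{CR}.

Relabel the coordinates so that $e_2$ is not parallel to $\hat v$. Put $m=\lceil4(K+1)/\eps\rceil$ and $j_0=m$. It suffices to find a constant $C_2$ such that
\begin{equation}\label{eq:goal}
P(\log Z_j>L)\le Ce^{-(K+1)L}\qquad\text{for }j\ge j_0\text{ and }L\ge C_2j.
\end{equation}
We take $C_2$ large, so that $L$ is large as well. Put $q=\lfloor L^{1/4}\rfloor$ and $J=\lfloor L^{0.79}\rfloor$.

\begin{center}{\bf Crossing one column}\end{center}
For a site $z$, let $z_i=z+\lfloor iq\hat v\rfloor$, with coordinatewise integer parts. Let $V_i$ be the set of sites within distance $2C_1q^{3/4}$ of the segment $[z_i,z_{i+1}]$. Define
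\[
c_i=-\log P_\omega^{z_i}(\text{the walk hits }z_{i+1}\text{ before leaving }V_i).
\]
The {\em column at $z$} is $V_0\cup\dots\cup V_{J-1}$. Its {\em end} is $z_J$, and its {\em cost} is $c_0+\dots+c_{J-1}$.

There is a path of length at most $Cq$ from $z_i$ to $z_{i+1}$ in $V_i$. By \eqref{eq:path} and Jensen's inequality, $E[e^{\eps c_i/q}]\le C$.

By Lemma \ref{lem:geometry}(b) and Markov's inequality, the following holds outside an event of probability $Cq^{-1/2}$: with quenched probability at least $1/2$, the walk from $z_i$ reaches a site $y$ with $|y-z_{i+1}|\le C_1q^{3/4}+1$ before leaving $V_i$. For each of the at most $Cq^d$ such sites, fix a path $\pi_y$ in $V_i$ from $y$ to $z_{i+1}$ of length at most $Cq^{3/4}$. By \eqref{eq:path} and a union bound, $\max_y\zeta(\pi_y)\le C'q^{3/4}$ outside an event of probability $q^{-1/2}$, provided $C'$ is large. Thus $P(c_i>Cq^{3/4})\le Cq^{-1/2}$. The Cauchy--Schwarz inequality now gives
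\[
E\big[e^{\eps c_i/(2q)}\big]\le e^{Cq^{-1/4}}+Cq^{-1/4}\le e^{C'q^{-1/4}}.
\]

The sets $V_i$ and $V_{i'}$ are disjoint when $|i-i'|\ge2$. So the $c_i$ with even index are independent, as are those with odd index. Applying Cauchy--Schwarz to these two families yields
\begin{equation}\label{eq:column}
P(\text{cost}>L^{0.99})\le\exp\Big(CJq^{-1/4}-\frac{\eps L^{0.99}}{4q}\Big)\le\exp(-cL^{0.74}),
\end{equation}
because $Jq^{-1/4}\le CL^{0.7275}$.

\begin{center}{\bf Reaching a cheap column}\end{center}
Let $C_3$ be a large integer, chosen before $C_2$. For $1\le i\le m$ consider the path
\[
\pi_i=\{ie_1+ke_2:\ rj\le k\le(r+C_3)j+L^{3/4}\}.
\]
These paths are disjoint, start in $\Sigma_j$, and avoid $D_j$. When $C_2$ is large, $A^{|\pi_i|}\le e^{\eps L/4}$. By \eqref{eq:path} and independence,
\begin{equation}\label{eq:lines}
P\big(\zeta(\pi_i)>L/2\text{ for all }i\le m\big)\le e^{-\eps mL/4}\le e^{-(K+1)L}.
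\end{equation}

Attach columns to $\pi_i$ at the sites $ie_1+((r+C_3)j+kq)e_2$, for $1\le k\le L^{1/2}$. Each column lies within distance $Cq^{3/4}$ of a line parallel to $\hat v$. Since $e_2$ is not parallel to $\hat v$, the columns attached to $\pi_i$ are pairwise disjoint. For the same reason they avoid $D_j$ when $C_3$ is large. By \eqref{eq:column}, the probability that some $\pi_i$ has no column of cost at most $L^{0.99}$ is at most $m\exp(-cL^{1.24})$.

Since $Jq\ge L^{1.04}/2$, the level of the end of every column exceeds all levels in $D_j$ by at least $L^{1.03}$. We apply Lemma \ref{lem:geometry}(a) with $\gamma=0.99$, Markov's inequality and a union bound. Outside an event of probability $C\exp(-L^{1.01})$, the walk from the end of each column avoids $D_j$ forever with quenched probability at least $1/2$.

Suppose that none of these three exceptional events occurs. Following a cheap path $\pi_i$ and then one of its cheap columns gives $\log Z_j\le L/2+L^{0.99}+\log2\le L$. This proves \eqref{eq:goal}.
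\end{proof}

\subsection{Choosing a shell}

The walk need not land at the best point of a shell, and moving around one fixed shell can be very costly. In dimension one, Slonim meets a similar difficulty by choosing the best of several blocks and applying H\"older's inequality \cite[proof of Theorem 1.6]{Slonim}. That would cost us a power of $G$. We instead choose a shell by a rule that looks only outward, which preserves independence from the interior.

\begin{lem}\label{lem:shell}
There are integers $j_0,k_0$ and events $\cE_j$, $j\ge j_0$, with the following properties.
\begin{enumerate}[(a)]
\item The event $\cE_j$ depends only on the environment outside $D_j$, and $E[Y_j^4;\cE_j]\le e^{Cj}$.
\item For every $h\ge1$, the probability that no $\cE_j$ with $j_0\le j\le j_0+k_0h$ occurs is at most $Ce^{-\eps2^h}$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $d\ge2$, any two sites of $\Sigma_j$ are joined by a nearest-neighbor path in $\Sigma_j$ of length at most $Cj$. Fix one such path for each pair, and let $M_j$ be the largest value of $\zeta$ among these paths. The $M_j$ are independent. By \eqref{eq:path} and a union bound, $E[e^{\eps M_j}]\le e^{Cj}$. Moreover,
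\begin{equation}\label{eq:YZ}
Y_j\le e^{M_j}Z_j.
\end{equation}

Take $j_0$ from Proposition \ref{prop:escape} with $K=8$, let $k_0=\lceil16/\eps\rceil$, and define
\[
\cE_j=\{M_j\le1\}\cup\{M_{j+i}\ge M_j/2\text{ for all }1\le i\le k_0\}.
\]
On the second of these events, $8M_j\le\eps(M_{j+1}+\dots+M_{j+k_0})$. Hence $E[e^{8M_j};\cE_j]\le e^{Cj}$. Part (a) follows from \eqref{eq:YZ} and Cauchy--Schwarz.

If $\cE_j$ fails, then $M_j>1$, and $M_{j'}<M_j/2$ for some $j'\in(j,j+k_0]$. On the event in (b) we can apply this $h$ times, starting from $j_0$, and the final value still exceeds $1$. So $M_{j_0}>2^h$, which has probability at most $Ce^{-\eps2^h}$.
\end{proof}

\subsection{Using the Green function to characterize ballisticity}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
Fix $\beta<\gamma<1$, with $\beta p>d$ for part (a) and $\beta p>d+1$ for part (b). For large $n$ put
\[
h=\lfloor n^\beta\rfloor,\qquad t_n=\exp(\eps2^{h-1}),\qquad I_n=\{j_0,\dots,j_0+k_0h\}.
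\]
Then
\begin{equation}\label{eq:big}
G>t_n\quad\Longrightarrow\quad\LL(G)\ge cn^\beta.
\end{equation}
By Lemma \ref{lem:shell}(b),
\begin{equation}\label{eq:noshell}
E\big[G;\ G\le t_n,\ \text{no $\cE_j$ with $j\in I_n$ occurs}\big]\le C/t_n.
\end{equation}

\begin{center}{\bf Part (a)}\end{center}
We show that $\Ea^0[\tau_1]<\infty$. Let $W_x=E^0_\omega[N_x;H_x<\tau_1]$, so that $\Ea^0[\tau_1]\le\sum_xE[W_x]$. Given that $x$ is hit, $N_x$ is geometric with mean $G(x)$. Hence
\begin{equation}\label{eq:W}
W_x\le G(x)\qquad\text{and}\qquad W_x\le\sqrt2\,G(x)\,P^0_\omega(H_x<\tau_1)^{1/2}.
\end{equation}
Since $E[G]<\infty$, we need only consider sites with $n=|x|$ large. By \eqref{eq:big} and translation invariance,
\[
\sum_xE[W_x;\ G(x)>t_{|x|}]\le CE\big[G\,\LL(G)^{d/\beta}\big]<\infty.
\]
Write $\cE_j^x$ for the translate of $\cE_j$ to $x$. The bound \eqref{eq:noshell} is summable over $x$. It therefore remains to prove the following claim, whose bound is summable over $x$ and $j\in I_{|x|}$ because $j\le C|x|^\beta$ and $\beta<\gamma$.

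\begin{claim}\label{claim:far}
For $n=|x|$ large and $j\in I_n$, we have $E[W_x;\cE_j^x]\le C\exp(Cj-cn^\gamma)$.
\end{claim}

Let $D=x+D_j$, and let $Y$ be the translate of $Y_j$ to $x$. Put $\delta=c_0/8$, with $c_0$ from Lemma \ref{lem:geometry}(a). We bound $P^0_\omega(H_x<\tau_1)$ by quantities that do not depend on the environment in $D$.

Call a time $t\in[1,H_D]$ a {\em low break} if $\ell\cdot X_t\le\ell\cdot x-\delta n$ and
\[
\ell\cdot X_s<\ell\cdot X_t\le\ell\cdot X_{s'}\qquad\text{for all }s<t\le s'\le H_D.
\]
Let $a$ be the $P^0_\omega$-probability that the walk hits $D$ and has no low break. On this event one of the following holds.
\begin{itemize}
\item $\tau_1>H_D$, and so $R_1\ge n/2$.
\item $\ell\cdot X_{\tau_1}\ge\delta n$, and so $R_1\ge cn$.
\item $\tau_1\le H_D$ and $\ell\cdot X_{\tau_1}<\delta n$. Since $\tau_1$ is not a low break, $\ell\cdot x<2\delta n$. So $|X_{H_D}|\ge n/2$ and $\ell\cdot X_{H_D}\le3\delta n$.
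\end{itemize}
By (C4) and Lemma \ref{lem:geometry}(a), $E[a]\le Ce^{-cn^\gamma}$.

Suppose instead that $H_x<\tau_1$ and there is a low break. That break is not a regeneration time, so after time $H_D$ the walk drops below level $\ell\cdot x-\delta n$. Define
\[
b=\sum_{z\in x+\Sigma_j}P^z_\omega(\text{the walk drops below level }\ell\cdot x-\delta n\text{ before hitting }D).
\]
Since $j=o(n)$, Lemma \ref{lem:geometry}(a) gives $E[b]\le Ce^{-cn^\gamma}$. The expected number of exits from $D$ is at most $Y$, and the drop must follow one of them without an intervening visit to $D$. Therefore
\[
P^0_\omega(H_x<\tau_1)\le a+Yb\le Y(a+b).
\]

The variables $a$, $b$, $Y$ and the event $\cE_j^x$ depend only on the environment outside $D$. They are thus independent of $G_D(x)$. By \eqref{eq:factor}, \eqref{eq:W} and Cauchy--Schwarz,
\[
E[W_x;\cE_j^x]\le\sqrt2\,E[G_D(x)]\;E[Y^3;\cE_j^x]^{1/2}\,E[a+b]^{1/2}.
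\]
Now $E[G_D(x)]\le E[G]<\infty$ and $Y\ge1$, so Lemma \ref{lem:shell}(a) proves the claim. This completes the proof of (a).

\begin{center}{\bf Part (b)}\end{center}
Assume that the walk is ballistic. For $n$ large and $j\in I_n$, let
\[
b'=\max_{z\in\Sigma_j}P^z_\omega\big(T_{\Lambda_n}<H_{D_j}<\infty\big).
\]
This depends only on the environment outside $D_j$. By Lemma \ref{lem:geometry}(a) and a union bound, $E[b']\le Ce^{-cn^\gamma}$.

The quenched probability that the walk from $0$ leaves $\Lambda_n$ and later returns to $0$ is at most $Y_jb'$. With \eqref{eq:factor}, this gives
\[
G-G_{\Lambda_n}(0)\le Y_jb'\,G\le G_{D_j}(0)\,Y_j^2\,b'.
\]
Independence, Lemma \ref{lem:fresh}, Lemma \ref{lem:shell}(a) and $b'\le1$ now yield
\[
E[G-G_{\Lambda_n}(0);\cE_j]\le Cj^{d+1}E[Y_j^4;\cE_j]^{1/2}E[b']^{1/2}\le C\exp(Cn^\beta-cn^\gamma).
\]
Sum over $j\in I_n$, and use \eqref{eq:noshell} and Lemma \ref{lem:fresh} once more. We obtain
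\[
E[G;\ G\le t_n]\le E[G_{\Lambda_n}(0)]+C\le Cn^{d+1}.
\]
Finally, $G<\infty$ almost surely by transience. Splitting according to the intervals $(t_{2^i},t_{2^{i+1}}]$ and using \eqref{eq:big}, we get
\[
E[G\,\LL(G)^{-p}]\le C+C\sum_{i\ge1}2^{-i\beta p}\,2^{i(d+1)}<\infty.\qedhere
\]
\end{proof}

\begin{rem}\label{rem:RR}
Suppose that $D_{j_0+k}\subseteq\Lambda_n$. By \eqref{eq:factor} and \eqref{eq:YZ},
\[
G\le G_{\Lambda_n}(0)\cdot\exp\Big(\min_{j_0\le j<j_0+k}M_j\Big)\cdot\max_{j_0\le j<j_0+k}Z_j.
\]
The last two factors have finite moments of any prescribed order when $j_0$ and $k$ are large. So for each $c>0$ there is an $n$ such that $E[G_{\Lambda_n}(0)^{1+c}]<\infty$ implies $E[G^{1+c/2}]<\infty$, and hence ballisticity. This is a criterion of the type proved by Ram\'irez and Ribeiro \cite{RR}, here for bounded jumps. Theorem \ref{thm:counter} shows that $c$ cannot be taken to be $0$.
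\end{rem}

\appendix
\section{The one-dimensional example}\label{app:one}

\begin{proof}[Proof of Proposition \ref{prop:one}]
Let $(t_x)_{x\in\Z}$ be i.i.d.\ with $P(t_0>s)=s^{-3/2}$ for $s\ge1$, and put $\rho_x=t_x/10$. Define
\[
\omega(x,x)=1-\frac1{t_x},\qquad\omega(x,x+1)=\frac1{t_x(1+\rho_x)},\qquad\omega(x,x-1)=\frac{\rho_x}{t_x(1+\rho_x)}.
\]
Since $E[\rho_0]=3/10$, the walk is transient to the right \cite{Solomon}.

By the gambler's ruin formula, the quenched expected number of departures from $0$ is
\[
U=(1+\rho_0)(1+\rho_1+\rho_1\rho_2+\cdots).
\]
This is integrable, and it bounds the quenched expected number of returns to $0$ from outside $[-M,M]$.

Each actual move goes left with probability at least $1/11$, and each stay at $0$ has mean duration $t_0$. The quenched expected number of visits to $0$ before leaving $[-M,M]$ is therefore at most $11^{M+1}t_0$, which is integrable.

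However, $G=t_0U\ge t_0^2/10$ is not integrable. The speed is zero by \cite[Lemma 1.3]{Slonim}.
\end{proof}

\section{Notation}\label{app:notation}

{\bf Functions of a walk}
\begin{itemize}
\item $H_S$ and $T_S$ are hitting and exit times, and $N_x$ is the number of visits to $x$.
\item $\tau_k$ are the regeneration times in the direction $\ell$, and $R_k$ are the radii of the pieces between them.
\item $v$ is the velocity, and $\hat v$ is the asymptotic direction, normalized by $\ell\cdot\hat v=1$.
\end{itemize}

{\bf Functions of an environment}
\begin{itemize}
\item $G(x)$ and $G_S(x)$ are Green functions on the diagonal, $G=G(0)$, and $\LL(t)=\log\log(t+16)$.
\item $\tO$, $\tA$ and $\tB$ are the site types of Section \ref{sub:class}.
\item $\zeta(\pi)$ bounds the negative logarithm of the probability of following the path $\pi$.
\item $Y_j$ and $Z_j$ are the reciprocal escape probabilities from the worst and best points of the shell $\Sigma_j$ around the box $D_j$.
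\item $M_j$ is the cost of moving around $\Sigma_j$, and $\cE_j$ is the event of Lemma \ref{lem:shell}.
\end{itemize}

\end{document}
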